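\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ot{\otimes}
\def\Z{{\mathbb Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\pf{\noindent{\it Proof.} }
\def\epf{\hfill$\Box$\medskip}

\begin{document}
\title{Universal ancestor chain and generation of irreducible quantum Lax operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kundu's conjecture that his ancestor Lax operator generates the whole trigonometric $2\times2$ class is proved in the following form, for $q$ not a root of unity. Every irreducible polynomial Lax operator with nonzero quantum determinant is, up to a scalar factor and a constant flip, the restriction of a finite chain of ancestors to an invariant subspace. No vacuum, weight decomposition, unitarity or finite dimension is assumed. When the extreme coefficients are invertible, a stronger result holds for $n\times n$ matrices: all irreducible Lax operators are restrictions of one explicit chain of bidiagonal $q$-difference operators. Its only parameters are the zeros of the quantum determinant, suitably ordered, and these may coincide or differ by powers of $q$. In particular the chain realizes every irreducible representation of $U_q(gl_n)$. The corresponding statement at $q=1$ is false.
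\end{abstract}

PACS numbers 02.30.Ik, 02.20.Uw, 03.65.Fd

\section{Introduction}

A quantum integrable lattice model is encoded in its Lax operator, an $n\times n$ matrix $T(u)$ whose entries depend on a spectral parameter and act on a complex space of states $V$. Integrability rests on the quantum Yang-Baxter equation (QYBE)
\be R(u,v)\,T_1(u)T_2(v)=T_1(v)T_2(u)\,R(u,v),\qquad T_1=T\ot I,\quad T_2=I\ot T. \label{qybe}\ee
For the trigonometric class the nonzero entries of $R$ are
\be R^{ii}_{ii}=qu-q^{-1}v,\qquad R^{ij}_{ji}=u-v,\qquad R^{ij}_{ij}=\theta\mu_{ij}\qquad(i\neq j), \ee
where $\theta=q-q^{-1}$, $\mu_{ij}=u$ for $i<j$, and $\mu_{ij}=v$ for $i\geq j$. Throughout, $q\neq0$ is not a root of unity and $p=q^2$. The matrix $R$ is symmetric, and it is invertible for $v\neq p^{\pm1}u$. We shall use three standard consequences of (\ref{qybe}).

i) The product of two solutions with mutually commuting entries is a solution. Local Lax operators can thus be joined into a chain, whose trace generates the conserved operators.

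ii) The entries of $T$ represent the Yang-Baxter algebra
\be (u-v)\big[q^{\delta_{ij}}T_{jk}(u)T_{il}(v)-q^{\delta_{kl}}T_{il}(v)T_{jk}(u)\big]
=\theta\big[\mu_{kl}T_{ik}(v)T_{jl}(u)-\mu_{ij}T_{ik}(u)T_{jl}(v)\big]. \label{comp}\ee

iii) There is a quantum determinant $\Delta(u)$ \cite{ks,tar93,mrs}. If $l(w)$ counts the inversions of a permutation $w$, the sum
\be \sum_w(-q)^{l(w)}\,T_{i_1w(1)}(p^{n-1}u)\cdots T_{i_nw(n)}(u) \label{qdet}\ee
vanishes when two indices $i_k$ coincide and equals $(-q)^{l(i)}\Delta(u)$ otherwise. The coefficients of $\Delta$ commute with all $T_{ij}(v)$, and $\Delta$ is multiplicative under the product in i). Expanding (\ref{qdet}) in its last factor gives a matrix $S(u)$ of quantum minors with $S(u)T^t(u)=\Delta(u)$, where $T^t_{ij}=T_{ji}$.

Property i) builds large solutions from small ones. Our subject is the converse.

\section{Known ancestor algebra}

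Kundu \cite{kun99,kun06} observed that the sine-Gordon, Liouville, $q$-boson, relativistic Toda and other models descend from one {\it ancestor} solution of the QYBE. In our gauge it reads
\be L(u)=\begin{pmatrix}c_1^-q^{-s}+u\,c_1^+q^{s}&\beta^-\\ u\,\beta^+&c_2^-q^{s}+u\,c_2^+q^{-s}\end{pmatrix}, \label{anc}\ee
\be [s,\beta^\pm]=\pm\beta^\pm,\qquad [\beta^-,\beta^+]=\theta\,(c_1^+c_2^-q^{2s}-c_1^-c_2^+q^{-2s}). \label{ancalg}\ee
The deforming operators $c_a^\pm$ are central and may vanish. To recover the notation of \cite{kun06}, put $q=e^{i\alpha}$, $u=\xi^2$, $\beta^\pm=2\sin\alpha\,s_q^\pm$, conjugate by ${\rm diag}(\xi,1)$ and divide by $\xi$. It is conjectured there that (\ref{anc}) generates all $2\times2$ Lax operators of this class.

Results in this direction are known for particular kinds of representations. Tarasov described the irreducible $2\times2$ monodromy matrices that have a vacuum and a finite-dimensional one-particle subspace \cite{tar84,tar85}. For generic $q$ the finite-dimensional irreducible ones are products of elementary operators \cite{tar85,cp}. At roots of unity a generic finite-dimensional irreducible monodromy matrix factorizes, for every $n$, but there are exceptions \cite{tar93}.

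For $n\geq3$ a product formula already fails in finite dimension at generic $q$, and one has to restrict products to invariant subspaces \cite{ak}. Frassek and J\"urgens \cite{fj} recently obtained in this way the rational Lax operators of finite-dimensional skew representations from oscillator chains. Large families of Lax matrices, degenerate ones included, were constructed in \cite{fpt}.

An irreducible Lax operator in general has infinite dimension, no vacuum and no weight vectors, and is not covered by these results. This leaves the following questions.

i) Is every irreducible Lax operator contained in a chain of ancestors?

ii) Can one explicit chain serve for all of them?

iii) Does the answer extend to $n\times n$ matrices?

We answer all three affirmatively when the extreme coefficients are invertible, and the first for $n=2$ whenever $\Delta\neq0$. The model for our statement is Casselman's subrepresentation theorem \cite{cm}, as extended by Beilinson and Bernstein \cite{bb}: a nonzero finitely generated module over a reductive Lie algebra has nonzero coinvariants for a generic maximal nilpotent subalgebra. Their proof uses differential operators on the flag variety, whereas ours works directly with (\ref{comp}).

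\section{Universal ancestor chain}

We consider solutions of (\ref{qybe}) that are Laurent polynomials in $u$, as all products of (\ref{anc}) are. Put
$$\Lambda=\Lambda(u)=E_{12}+E_{23}+\dots+E_{n-1,n}+uE_{n1},\qquad \Lambda^n=u.$$
Such a matrix has a unique expansion in powers of $\Lambda$ with diagonal coefficients. The monomial $u^r$ in the entry $(j,k)$ belongs to the power $nr+k-j$.

The matrix $\Lambda$ is itself a numerical solution (see 2) below), and for $n=2$ it is $\xi\sigma^1$ in the gauge of \cite{kun06}. After multiplying by a power of $\Lambda$ we may therefore assume
\be T(u)=D_0+D_1\Lambda+\dots+D_M\Lambda^M,\qquad D_0\neq0,\quad D_M\neq0. \label{lax}\ee
We call (\ref{lax}) a Lax operator of {\it length} $M$. It is {\it regular} if $D_0$ and $D_M$ are invertible. It is {\it irreducible} if $V\neq0$ has no invariant subspaces other than $0$ and $V$. A linear map $\iota$ {\it intertwines} $T$ with $T'$ if $\iota T_{ij}(u)=T'_{ij}(u)\iota$. If $\iota$ is injective, $T$ is a {\it restriction} of $T'$.

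Let $\epsilon_j$ be the unit vectors of $\Z^n$, with $\epsilon_{n+1}=\epsilon_1$, and let $\Omega=\{\kappa\in\Z^n:\sum_j\kappa_j=0\}$. On functions on $\Omega$ define
$$(K_j\psi)(\kappa)=q^{-\kappa_j}\psi(\kappa),\qquad (G_j\psi)(\kappa)=\psi(\kappa+\epsilon_j-\epsilon_{j+1}),$$
and for $z\neq0$ put
\be \ell(u;z)=\sum_{j}K_jE_{jj}-\sum_{j<n}G_jE_{j,j+1}-q^{1-n}\frac uz\,G_nE_{n1}. \label{site}\ee
This is a version of the minimal Lax operator of \cite{bkms,tar93}, whose classical counterpart is called a whirl in \cite{lp}. The {\it universal chain} is
\be {\cal T}(u)={\rm diag}(t_1,\dots,t_n)\;\ell^{(M)}(u;z_M)\cdots\ell^{(1)}(u;z_1). \label{chain}\ee
It acts on all complex functions on $\Z^n\times\Omega^M$, with no growth condition. Here $t_j$ shifts the first argument by $\epsilon_j$, and $\ell^{(m)}$ acts on the $m$-th copy of $\Omega$.

\begin{theorem}
Let $n\geq2$. Every irreducible regular Lax operator of length $M$ is a restriction of (\ref{chain}), where $z_1,\dots,z_M$ are the zeros of its quantum determinant in some order.
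\end{theorem}

\begin{theorem}
Let $T$ be an irreducible $2\times2$ Lax operator of length $M\geq1$ with $\Delta\neq0$. Let $M-r$ be the number of zeros of $\Delta$ away from $u=0$, counted with multiplicity. Then, for a scalar polynomial $g$ of degree $r$, the matrix $g(u)T(u)$ is a restriction of a chain of $\lceil M/2\rceil+r$ ancestors (\ref{anc}).
\end{theorem}

The proofs occupy sects.~4--6. They use the following properties.

\medskip
1). {\it The entries of $D_0$ and $D_M$ commute with each $T_{il}(v)$ up to a power of $q$.}

Put $d_j=T_{jj}(0)$ and take $k=j$, $u=0$ in (\ref{comp}). Since $T(0)$ is upper triangular, this gives
$$d_jT_{il}(v)=q^{\delta_{ij}-\delta_{jl}}T_{il}(v)d_j.$$
Next let $d$ be the coefficient of $u^r$ in $T_{jk}$, where $nr+k-j=M$. The right side of (\ref{comp}) contains no $u^{r+1}$, since such a term would come from a power of $\Lambda$ above $M$. Hence $q^{\delta_{ij}}d\,T_{il}(v)=q^{\delta_{kl}}T_{il}(v)\,d$.

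The kernels and images of these entries are thus invariant. For irreducible $T$ each of them is either zero or invertible. In that case $V$ has at most countable dimension, so $\Delta$ is scalar by Dixmier's form of Schur's lemma.

\medskip
2). {\it The matrix (\ref{site}) satisfies the QYBE.}

Let $i\neq j$ and $k\neq l$, and suppose that $\ell_{ik}$ and $\ell_{jl}$ are nonzero. If neither is the corner entry $\ell_{n1}$, then $\mu_{ij}=\mu_{kl}$. If one is, both terms on the right of (\ref{comp}) carry the same factor $uv$. The right side therefore always vanishes, and (\ref{comp}) says that entries in different rows and columns commute.

For $i=j$ or $k=l$, equation (\ref{comp}) reduces to $K_jG_j=qG_jK_j$ and $K_{j+1}G_j=q^{-1}G_jK_{j+1}$, with indices modulo $n$. All these relations hold. They also hold for $K_j=0$ and numerical $G_j$, which gives the solution $\Lambda$.

\medskip
3). {\it For $n=2$ and $M\geq1$, (\ref{chain}) is a chain of $\lceil M/2\rceil$ ancestors.}

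Write the points of $\Omega$ as $(\kappa,-\kappa)$ and put $G=G_1=G_2^{-1}$. A product $\ell'(u;z')\ell(u;z)$ of two sites has the form (\ref{anc}) with
$$s=\kappa+\kappa',\qquad c_1^-=c_2^-=1,\qquad c_1^+=\frac{G'G^{-1}q^{-s}}{qz},\qquad c_2^+=\frac{GG'^{-1}q^{s}}{qz'}.$$
The $c_a^+$ are central by 1), and the commutator of $\beta^\pm$ follows from (\ref{comp}). A single site has the form (\ref{anc}) with $s=\kappa$ and $c_a^+=0$. The factor ${\rm diag}(t_1,t_2)$ is absorbed in the leftmost ancestor by $c_a^\pm\to t_ac_a^\pm$, $\beta^-\to t_1\beta^-$, $\beta^+\to t_2\beta^+$.

\section{Yang-Baxter algebra of a single row}

By a {\it row} on a space $E\neq0$ we mean operator polynomials $Y_1(u),\dots,Y_n(u)$, $n\geq1$, with
\be (qu-q^{-1}v)Y_k(u)Y_l(v)=q^{\delta_{kl}}(u-v)Y_l(v)Y_k(u)+\theta\mu_{lk}Y_k(v)Y_l(u). \label{row}\ee
These relations survive restriction to an invariant subspace, division by a scalar factor and omission of a component. For $k=l$ they say that $Y_k(u)$ and $Y_k(v)$ commute. At $v=pu$ they give
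\be Y_l(pu)Y_k(u)=q\,Y_k(pu)Y_l(u),\qquad k<l. \label{swap}\ee

Put $B^k_m(u)=Y_k(p^{m-1}u)\cdots Y_k(pu)Y_k(u)$ and $B^k_0=1$. For $k<l$ and $m\geq1$ we have the exchange relation of the algebraic Bethe ansatz, specialized to a string:
\be (u-w)Y_k(u)B^l_m(w)=(q^{-m}u-q^mw)B^l_m(w)Y_k(u)+(q^m-q^{-m})\,w\,Y_l(u)B^l_{m-1}(pw)Y_k(w). \label{string}\ee
For $m=1$ this is (\ref{row}) with $(k,l,u,v)$ replaced by $(l,k,w,u)$. For the inductive step, multiply the relation for $B^l_{m-1}(pw)$ on the right by $(u-w)Y_l(w)$. Apply the case $m=1$ to the first term and (\ref{swap}) to the second. Then cancel $u-pw$, using
$$\theta(q^{1-m}u-q^{m+1}w)+q(q^{m-1}-q^{1-m})(u-w)=(q^m-q^{-m})(u-pw).$$

\subsection{Common null vectors}

\begin{lemma}
For fixed $k$ and $x$, the vectors annihilated by $B^k_m(x)$ for some $m$ form an invariant subspace.
\end{lemma}

\pf Let $B^k_m(x)e=0$. For all but finitely many $w$, relation (\ref{row}) moves the argument $w$ in $B^k_{m+1}(x)Y_l(w)$ to the far left. In each resulting term, at most one of the other $m+1$ factors has an index different from $k$. By (\ref{swap}) that index can be placed at the argument $p^mx$, which leaves $B^k_m(x)$ on the right. Thus $B^k_{m+1}(x)Y_l(w)e=0$, and this polynomial identity holds for all $w$. \epf

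\begin{lemma}
Let $H$ be a set of nonzero numbers with $pH\subset H$, and let $w_1,\dots,w_n\in H$. Suppose that, for each $k$, every vector is annihilated by some $B^k_m(w_k)$. Then $Y_1(x),\dots,Y_n(x)$ have a common nonzero null vector for some $x\in H$.
\end{lemma}

\pf Let $U_l(x)$ be the common kernel of $Y_1(x),\dots,Y_l(x)$. By (\ref{row}) with $u=x$, it is preserved by $Y_k(w)$ for $k\leq l$ and $w\neq px$, and hence for all $w$. By (\ref{swap}), $Y_l(x)$ maps $U_{l-1}(x)$ into $U_{l-1}(px)$.

We show by induction on $l$ that $U_l(x)\neq0$ for some $x\in H$. For $l=1$, some $B^1_m(w_1)$ has a kernel, and so one of its factors does.

Suppose that the claim holds for $l-1$, but $U_l(x)=0$ for all $x\in H$. Among all $x,w\in H$ and nonzero $e\in U_{l-1}(x)$ with $B^l_m(w)e=0$, choose an instance with the smallest $m$. Instances exist by hypothesis, and $m\geq1$.

Apply (\ref{string}) at $u=x$ to $e$. Since $(q^m-q^{-m})w\neq0$,
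$$B^l_{m-1}(pw)\,Y_l(x)Y_k(w)e=0,\qquad k<l.$$
The vector $Y_l(x)Y_k(w)e$ lies in $U_{l-1}(px)$, so it is zero by minimality. Hence $Y_k(w)e\in U_l(x)=0$ for all $k<l$, that is, $e\in U_{l-1}(w)$.

Now $Y_l(w)e$ lies in $U_{l-1}(pw)$ and is annihilated by $B^l_{m-1}(pw)$, so it too is zero. Then $e\in U_l(w)=0$, a contradiction. \epf

\subsection{Orders of vanishing}

For nonnegative integers $\nu=(\nu_1,\dots,\nu_n)$ let
$$F_\nu(u)=Y_{k_m}(p^{m-1}u)\cdots Y_{k_2}(pu)Y_{k_1}(u),$$
where each index $k$ occurs $\nu_k$ times. By (\ref{swap}), the order of the indices affects only a power of $q$. Write $F_r$ for $F_{(r,\dots,r)}$.

We say that the row {\it vanishes to order $s$ at $x$} if for every $e\in E$ there is an $r$ such that $F_r(u)e$ is divisible by $(u-x)^s$. The same then holds for $F_\nu(u)e$ whenever all $\nu_k\geq r$, because $F_r$ can be made a right factor of $F_\nu$.

The next lemma shows that a single component accounts for all such zeros at once.

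\begin{lemma}
Let $x_\gamma$ be finitely many nonzero points, no two of which differ by a factor $p^j$, $j\in\Z$. Suppose that the row vanishes to order $s_\gamma$ at each $x_\gamma$. Then there are $k$, $m$ and $e\neq0$ such that $B^k_m(u)e$ is divisible by $\prod_\gamma(u-x_\gamma)^{s_\gamma}$.
\end{lemma}

\pf We use induction on $n+\sum s_\gamma$. The cases $n=1$ and $\sum s_\gamma=0$ are immediate. Otherwise let $H=\{p^jx_\gamma: j\geq0,\ s_\gamma>0\}$. There are two cases.

i) Suppose $U_n(x)\neq0$ for some $x=p^jx_\gamma\in H$. On this invariant subspace $Y'_k(u)=Y_k(u)/(u-x)$ is a row, and
$$F_r(u)=\prod_{i=0}^{nr-1}(p^iu-x)\;F'_r(u).$$
The scalar factor has at most a simple zero at $x_\gamma$ and no zero at the other given points. So the inductive hypothesis applies to $Y'$ with $s_\gamma$ lowered by one. Take the resulting $k,m,e$ and enlarge $m$ until $m>j$. The factor $p^ju-x$ of $B^k_m(u)$ then restores the missing zero.

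ii) Suppose $U_n(x)=0$ for all $x\in H$. Start from $E_0=E$. If $Y_k(w_k)$ has a kernel on $E_{k-1}$ for some $w_k\in H$, let $E_k$ consist of the vectors of $E_{k-1}$ annihilated by some $B^k_m(w_k)$. This subspace is nonzero, and it is invariant by Lemma~1. By Lemma~2 the construction cannot reach $E_n$. Hence, for some $k$, all $Y_k(x)$ with $x\in H$ are injective on $E_{k-1}$.

On this subspace write, up to a power of $q$,
$$F_r(u)=B^k_r(p^{(n-1)r}u)\,F'_r(u),$$
where $F'_r$ now belongs to the row with $Y_k$ omitted. The left factor is injective at each $x_\gamma$ with $s_\gamma>0$, so it does not change the order of a zero there. The shorter row on $E_{k-1}$ therefore vanishes to the same orders, and the inductive hypothesis applies. \epf

\section{Generation of regular Lax operators}

We split off the sites of (\ref{chain}) one at a time. Using a null vector at each zero of the determinant for this purpose is familiar for numerical matrix polynomials, and was done at roots of unity in \cite{tar93}. The difficulty here is to show that a suitable operator analogue of the null vector exists.

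If $T$ is regular, $T^t(0)$ is triangular with invertible diagonal, so $T^t(u)$ is invertible as a power series in $u$. Call $T$ {\it admissible} if it is regular, $V\neq0$, and
\be S(u)=f(u)\,T^t(u)^{-1} \label{S}\ee
is a polynomial for some scalar polynomial $f$ with $f(0)\neq0$. A regular $T$ on $V\neq0$ with scalar $\Delta$ is admissible with $f=\Delta$, since $\Delta(0)=d_1\cdots d_n$. This covers the irreducible regular case.

Let $W$ have the basis $|\kappa\rangle$, $\kappa\in\Z^n$, and let $W_d$ be the part with $\sum\kappa_j=d$. Functions on $\Omega$ are linear maps $\psi$ defined on $W_0$. In these terms $K_j\psi=\psi\circ\bar K_j$ and $G_j\psi=\psi\circ\bar G_j$, where
$$\bar K_j|\kappa\rangle=q^{-\kappa_j}|\kappa\rangle,\qquad \bar G_j|\kappa\rangle=|\kappa+\epsilon_j-\epsilon_{j+1}\rangle.$$
Introduce also the invertible operators
$$a_j|\kappa\rangle=q^{-(\kappa_1+\dots+\kappa_{j-1})-(j-1)}|\kappa+\epsilon_j\rangle.$$
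They satisfy $a_ka_l=q\,a_la_k$ for $k<l$. Moreover $\bar K_ja_j=\bar G_ja_{j+1}$ for $j<n$, and $\bar K_na_n=q^{1-n}\bar G_na_1$ on $W_{-1}$. Hence the matrix (\ref{site}), written with barred operators, factorizes on $W_0$:
\be \bar\ell(u;z)=\bar K\,a\,\big(1-\Lambda(u/z)\big)\,a^{-1},\qquad \bar K={\rm diag}(\bar K_j),\quad a={\rm diag}(a_j). \label{fact}\ee

\subsection{Existence of a suitable zero}

Define $\Pi(u):(V\ot W_{-1})^n\to V\ot W_0$ by
$$\Pi(u)(\omega_1,\dots,\omega_n)=\sum_{i,j}\big(T_{ij}(u)\ot a_j\big)\omega_i.$$

\begin{lemma}
If $T$ is admissible of length $M\geq1$, then $\Pi(z)$ fails to be surjective for some $z\neq0$.
\end{lemma}

\pf Assume that $\Pi(z)$ is surjective for every $z\neq0$. We shall find a diagonal entry of $S$ with more zeros than its degree allows.

\medskip
1). {\it Degree of $S_{kk}$.} Expand $ST^t=f$ in powers of $\Lambda^t$, with $u=(\Lambda^t)^n$. Since $D_M$ is invertible, the highest power in $S$ is $n\deg f-M$. Only powers divisible by $n$ contribute to the diagonal, so
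\be \deg S_{kk}<\deg f,\qquad S_{kk}(0)=f(0)\,d_k^{-1}. \label{deg}\ee

2). {\it A row built from $S$.} Transposing (\ref{qybe}) in both auxiliary spaces and inverting gives
$$R\,S_2(u)S_1(v)=S_2(v)S_1(u)\,R.$$
In particular the coefficients of $S_{kk}(u)$ commute with each other.

Let $P$ be the algebra with generators $y_1,\dots,y_n$ and relations $y_ly_k=q\,y_ky_l$ for $k<l$, acting on itself from the left. On $E=V\ot P$ put $Y_k(u)=\sum_jy_jS_{jk}(u)$. The relations of $P$ say that
$$\sum_{a,b}y_by_aR^{ab}_{lk}=(qu-q^{-1}v)\,y_ky_l.$$
Contracting the equation for $S$ with $y_by_a$ therefore gives (\ref{row}), so the $Y_k$ form a row. By (\ref{S}),
\be \sum_jY_j(u)T_{ij}(u)=f(u)\,y_i. \label{YT}\ee
We extend $\Pi$ from $V$ to $E$. It remains surjective at every $z\neq0$.

\medskip
3). {\it The zeros of $f$ accumulate in the row.} Let $\rho=(r,\dots,r)$. On the span of the vectors $e\ot|\kappa\rangle$ with all $\kappa_j\geq-r$, define a linear map to $E[u]$ by
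$$\Phi_r(u)\big(e\ot a_{k_1}\cdots a_{k_m}|-\rho\rangle\big)=Y_{k_m}(p^{m-1}u)\cdots Y_{k_1}(u)\,e.$$
This is well defined, because by (\ref{swap}) an exchange of adjacent indices multiplies both sides by the same power of $q$. The image of $e\ot|\kappa\rangle$ is a nonzero multiple of $F_{\kappa+\rho}(u)e$. Also
$$\Phi_r(u)\big(e\ot a_j|\kappa\rangle\big)=\Phi_r(pu)\big(Y_j(u)e\ot|\kappa\rangle\big).$$
For given $\omega_i$ and large $r$, equation (\ref{YT}) thus yields
\be \Phi_r(u)\,\Pi(u)(\omega_1,\dots,\omega_n)=f(u)\sum_i\Phi_r(pu)(y_i\omega_i). \label{key}\ee

Suppose that the row vanishes to order $s'$ at $pz$, and put $s=s'+{\rm ord}_zf$. Fix $e\in E$. Since $\Pi(z)$ is surjective, we can solve order by order for polynomials $\omega_i(u)$ with
$$e\ot|0\rangle\equiv\Pi(u)\big(\omega_1(u),\dots,\omega_n(u)\big)\pmod{(u-z)^s}.$$
Their coefficients involve finitely many vectors $e'\ot|\kappa\rangle$, which do not depend on $r$. For large $r$, all the corresponding $F_{\kappa+\rho}(pu)y_ie'$ are divisible by $(u-z)^{s'}$. Applying $\Phi_r(u)$ and using (\ref{key}), we find that $F_r(u)e$ is divisible by $(u-z)^s$. So the row vanishes to order $s$ at $z$.

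Group the zeros of $f$ into classes under multiplication by powers of $p$. In the class $\gamma$ choose $x_\gamma$ so that all its zeros have the form $p^jx_\gamma$ with $j\geq0$, and let $s_\gamma$ be their total multiplicity. Start with the trivial order $0$ at $p^jx_\gamma$, for $j$ large, and repeat the preceding step. This shows that the row vanishes to order $s_\gamma$ at $x_\gamma$. Note that $\sum s_\gamma=\deg f$.

\medskip
4). {\it Counting zeros.} By Lemma~3, some $B^k_m(u)e$ with $e\neq0$ is divisible by $Q(u)=\prod_\gamma(u-x_\gamma)^{s_\gamma}$. Take its part of highest degree in $y_k$, and then the coefficient of one monomial of $P$. This gives a nonzero $e_0\in V$ such that $Q$ divides
$$S_{kk}(p^{m-1}u)\cdots S_{kk}(u)\,e_0.$$

The coefficients of $S_{kk}(u)$, together with $S_{kk}(0)^{-1}$, generate a finitely generated commutative algebra. The annihilator of $e_0$ is a proper ideal of it. By the Nullstellensatz some character $\chi$ vanishes on this ideal. The numerical polynomial $h(u)=\chi(S_{kk}(u))$ has $h(0)\neq0$, and $Q$ divides $h(p^{m-1}u)\cdots h(u)$.

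The points $p^jx_\gamma$ are all distinct, so $\deg h\geq\sum s_\gamma=\deg f$. This contradicts (\ref{deg}). \epf

\subsection{Splitting off the sites}

We now prove Theorem~1. Let $T$ be admissible of length $M\geq1$, and take $z$ from Lemma~4.

\medskip
1). {\it The inverse site.} By (\ref{fact}),
$$Z(u)=(1-u/z)\,\bar\ell(u;z)^{-1}=a\,\Big(\sum_{k=0}^{n-1}\Lambda(u/z)^k\Big)\,b,\qquad b=a^{-1}\bar K^{-1}.$$
The middle matrix has entries $1$ on and above the diagonal, and $u/z$ below it.

Passing to barred operators reverses products, so $R\,\bar\ell_2(v)\bar\ell_1(u)=\bar\ell_2(u)\bar\ell_1(v)R$. Inverting this relation shows that $Z$ satisfies (\ref{qybe}). Hence $\hat T=TZ$ is a regular Lax operator of length $M+n-1$ on $V\ot W_0$.

It is also admissible. Each $a_j$ commutes with each $b_l$ up to a power of $q$, so $Z^t=b\,C(u)\,a$ with a numerical polynomial matrix $C$. Here $C(0)$ is triangular with nonzero diagonal. Since $\hat T^t=Z^tT^t$, the polynomial $f\det C$ serves in (\ref{S}).

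\medskip
2). {\it The quotient.} At $u=z$ we have $\hat T_{il}(z)=\big(\sum_jT_{ij}(z)\ot a_j\big)b_l$. The sum $J$ of the images of these entries is therefore the image of $\Pi(z)$, and
$$V'=(V\ot W_0)/J\neq0.$$
The subspace $J$ is invariant under $\hat T(u)$, because for generic $u$
\be \hat T_1(u)\hat T_2(z)=R(u,z)^{-1}\,\hat T_1(z)\hat T_2(u)\,R(u,z). \label{inv}\ee
By property 1) of sect.~3, $J$ is also invariant under the inverses of the entries of the extreme coefficients of $\hat T$. It is consequently invariant under the coefficients of the power series $(\hat T^t)^{-1}$.

Thus $\hat T$ induces an admissible Lax operator on $V'$. This operator vanishes at $u=z$, so it equals $(1-u/z)T'(u)$ with $T'$ admissible of length $M-1$.

\medskip
3). {\it The intertwiner.} Send $e\in V$ to the $V'$-valued function
$$(\iota e)(\kappa)=e\ot|\kappa\rangle \bmod J,\qquad \kappa\in\Omega.$$
Apply the identity $\hat T\,\bar\ell=(1-u/z)T$ to $e\ot|\kappa\rangle$, reduce modulo $J$ and cancel $1-u/z$. The result is
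$$\iota\,T_{il}(u)=\sum_kT'_{ik}(u)\,\ell_{kl}(u;z)\,\iota.$$
The values of the functions $\iota e$ span $V'$.

\medskip
4). {\it Iteration.} After $M$ steps we obtain a space $V_M\neq0$ carrying a regular Lax operator ${\rm diag}(d_1,\dots,d_n)$ of length $0$. The $d_j$ commute by property 1) of sect.~3. The composite map sends $V$ to functions on $\Omega^M$ whose values span $V_M$. It intertwines $T$ with ${\rm diag}(d_j)\,\ell^{(M)}\cdots\ell^{(1)}$.

Choose a linear functional $\varphi\neq0$ on $V_M$. Send $e\in V_M$ to the function $\nu\mapsto\varphi(d_1^{\nu_1}\cdots d_n^{\nu_n}e)$ on $\Z^n$. This turns $d_j$ into $t_j$, and gives a nonzero map intertwining $T$ with (\ref{chain}). If $T$ is irreducible, the map is injective.

Finally, only the identity and one cyclic permutation contribute to the quantum determinant of $\ell(u;z)$, which equals $1-u/z$. The quantum determinant of (\ref{chain}) is thus $t_1\cdots t_n\prod_m(1-u/z_m)$. Restricting it to $V$ identifies the $z_m$ with the zeros of $\Delta$. This proves Theorem~1. \epf

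\subsection{Examples}

1). {\it Representations of $U_q(gl_n)$.} The triangular generating matrices $L^\pm$ of \cite{frt} combine into a regular Lax operator $L^+-uL^-$ of length $n$, whose coefficients generate the algebra. Every irreducible $U_q(gl_n)$-module, of any dimension, is therefore a space of functions on $\Z^n\times\Omega^n$ on which the generators act by the $q$-difference operators (\ref{chain}).

\medskip
2). {\it The order of the zeros cannot be prescribed.} By (\ref{fact}), $\bar\ell(z;z)$ annihilates the column $(a_1,\dots,a_n)^t$. Any intertwiner with (\ref{chain}), read as a map on $V\ot W_0$, thus vanishes on the image of $\Pi(z_1)$. A nonzero intertwiner can exist only if $\Pi(z_1)$ is not surjective.

Take $n=2$ and $T=(1-u)I$ on a one-dimensional space. Then $\Delta=(1-pu)(1-u)$, but $\Pi(z)$ is surjective unless $z=1$. Only the order $z_1=1$, $z_2=p^{-1}$ works.

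\medskip
3). {\it The classical limit.} At $q=1$ every numerical matrix satisfies (\ref{qybe}). For $T={\rm diag}(1-u,\,1-2u)$, at least one of $(1-z)a_1$ and $(1-2z)a_2$ is invertible. So $\Pi(z)$ is always surjective, and Theorem~1 is false at $q=1$.

\section{Lax operators with vanishing extreme entries}

We now prove Theorem~2, so $n=2$ and
$$\Delta(u)=T_{11}(pu)T_{22}(u)-q\,T_{12}(pu)T_{21}(u).$$
This polynomial has degree at most $M$. Its coefficients of $u^0$ and $u^M$ are nonzero multiples of the products of the two commuting entries of $D_0$ and of $D_M$, respectively.

Call $T$ {\it semiregular} if $V\neq0$, $\Delta$ is a nonzero scalar polynomial, and each of $D_0,D_M$ has an invertible entry. By property 1) of sect.~3, the operator in Theorem~2 is semiregular. A semiregular $T$ with $r=0$ is admissible. If $r>0$, then $\Delta(0)=0$ or $\deg\Delta<M$. In either case we lower $r$ by splitting off one $q$-boson site.

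\medskip
1). {\it The case $\Delta(0)=0$.} Conjugation by $\Lambda$ exchanges the two entries of every $D_k$. It preserves the QYBE and the form (\ref{anc}), with $s\to-s$. So we may assume that $d=T_{11}(0)$ is invertible and $T_{22}(0)=0$.

On the Fock space ${\cal F}$ with basis $|k\rangle$, $k\geq0$, put
$$N|k\rangle=k|k\rangle,\qquad \beta^-|k\rangle=|k+1\rangle,\qquad \beta^+|k\rangle=q(q^{-2k}-1)|k-1\rangle,$$
so that $[\beta^-,\beta^+]=\theta q^{-2N}$. Define
$$Z=\begin{pmatrix}uq^{-N}&\beta^-\\ u\beta^+&q^{-N}+uq^N\end{pmatrix},\qquad
\bar L=\begin{pmatrix}q^{-N}+p^{-1}uq^{N}&-q^{-1}\beta^-\\ -q^{-1}u\beta^+&p^{-1}uq^{-N}\end{pmatrix}.$$
Multiplication gives $Z\bar L=u(1+u/p)$.

The matrix $Z$ is an ancestor with $s=-N$, $c_1^-=0$ and the other deforming operators equal to $1$. On functions of $k$ put $L_{ij}\psi=\psi\circ\bar L_{ij}$. Then $L$ also satisfies (\ref{anc}) and (\ref{ancalg}), with $s=N$, $c_1^-=1$, $c_2^-=0$ and $c_1^+=c_2^+=p^{-1}$.

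Consider $\hat T=TZ$ on $V\ot{\cal F}$. The entry $\hat T_{21}$ is divisible by $u^2$, and the only nonzero entry of $\hat T(0)$ is
$$X=\hat T_{12}(0)=d\ot\beta^-+T_{12}(0)\ot q^{-N}.$$
By (\ref{inv}) with $z=0$, the image $J$ of $X$ is invariant. Since $d$ is invertible and $\beta^-$ raises $k$, the subspace $V\ot|0\rangle$ is a complement to $J$. So $V'=(V\ot{\cal F})/J$ is nonzero. On it $\hat T=uT'$, where $T'$ involves only the powers $\Lambda^0,\dots,\Lambda^M$.

We check that $T'$ is semiregular of length $M$.

i) The entry $T'_{11}(0)$ is induced by $d\ot q^{-N}+T_{12}(0)\ot\beta^+$. This acts on $V\ot|0\rangle$ as $d$, and so $T'_{11}(0)$ is invertible.

ii) The highest coefficient of $\hat T$ has an invertible entry. By property 1) of sect.~3 it commutes with $X$ up to a power of $q$, so it remains invertible on $V'$.

iii) The quantum determinant of $Z$ is $pu(1+u)$. By multiplicativity, that of $T'$ is $\Delta(u)(1+u)/u$.

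The last formula shows that $r$ has decreased by one. As in sect.~5.2, the map $(\iota e)(k)=e\ot|k\rangle\bmod J$ intertwines $(1+u/p)T$ with $T'L$, and its values span $V'$.

\medskip
2). {\it The case $\deg\Delta<M$.} Put $u=\xi^2$, $v=\eta^2$ and conjugate by ${\rm diag}(\xi,1)$. Then $T=\sum_k\xi^kD_k\sigma^k$ with $\sigma=\sigma^1$. Up to a common factor, $R$ becomes the six-vertex matrix with weights
$$qx-q^{-1}x^{-1},\qquad x-x^{-1},\qquad q-q^{-1},\qquad\mbox{where } x=\xi/\eta.$$
All three change sign under $(x,q)\to(x^{-1},q^{-1})$. Hence
$$T^\sharp(\xi)=\xi^MT(\xi^{-1})\sigma^M=\sum_k\xi^kD_{M-k}\sigma^k$$
is a semiregular Lax operator for the parameter $q^{-1}$. Its quantum determinant is a nonzero multiple of $u^M\Delta(1/u)$, which vanishes at $u=0$.

Case 1) intertwines $(1+pu)T^\sharp$ with a product $T'L$. Applying $\sharp$ again, the same map intertwines $(u+p)T$ with $T'^\sharp\,(\sigma^ML^\sharp\sigma^M)$. Here $T'^\sharp$ is semiregular of length $M$, with $r$ lowered by one. The second factor is an ancestor for $q$, since $\sharp$ exchanges $c_a^+$ with $c_a^-$ in (\ref{anc}) and (\ref{ancalg}).

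\medskip
After $r$ steps we reach an admissible operator of length $M$, to which the construction of sect.~5.2 applies. At each step the values of the intertwiner span the next space, so the composite map is nonzero. By irreducibility it is injective. Property 3) of sect.~3 then gives $\lceil M/2\rceil+r$ ancestors in all, and $g$ is the product of the $r$ linear factors. This proves Theorem~2. \epf

\section{Concluding remarks}

For $q$ not a root of unity, the ancestor model generates all irreducible polynomial $2\times2$ Lax operators with nonzero quantum determinant, once restriction to invariant subspaces is allowed. In the regular case the chain (\ref{chain}) does this for every $n$, with one bidiagonal site for each zero of the determinant. The embedding respects all entries of the monodromy matrix, and therefore also the conserved operators and their eigenvalue equations.

The result is algebraic. It does not assert that the wave functions in the invariant subspace are normalizable. We have not treated the rational class, Lax operators with $\Delta=0$, or nonregular ones with $n\geq3$. Nor do we claim that the number $r$ of additional sites in Theorem~2 is minimal.

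\end{document}
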